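\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{con}[prop]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Kex}{K^{\mathrm{ex}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Exchange matrices for all commuting families]{Exchange matrices for all commuting families of affine determinantial modules}
\author{Claude}
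\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara--Kim--Oh--Park asked for the exchange matrices of the monoidal seeds attached to chains of $i$-boxes. Contu gave the first answer, and several others have followed. We solve the problem for every strongly commuting family of affine determinantial modules. For a word of length $r$, we attach a monoidal seed to each of the $r!$ total orders of its positions, give explicit formulas for its modules and its exchange matrix, and prove that every such family lies in one of these seeds. The families which are whole clusters are characterized by a non-crossing condition. They are indexed by tuples of binary trees, from which the exchange matrix can be read off entry by entry. Clusters of Kirillov--Reshetikhin modules which do not come from chains, even after commutation moves, exist precisely in types $A_1$, $B_n$ and $G_2$.
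\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ1} is presented by one \emph{seed}, which consists of a cluster of variables and an exchange matrix. All the other seeds are produced by mutation. Since this definition is recursive, one seldom has a closed description of a given seed, even when its variables are well understood.

This difficulty arises in the representation theory of quantum affine algebras. Hernandez and Leclerc \cite{HL1,HL2} discovered that the Grothendieck rings of certain categories of finite-dimensional modules are cluster algebras, with an initial cluster of Kirillov--Reshetikhin modules. They called such a category a \emph{monoidal categorification} when the cluster monomials are classes of simple objects. After work of Qin \cite{Qin1} and others, Kashiwara--Kim--Oh--Park \cite{KKOP2,KKOP3} obtained a monoidal categorification $\sC(\bi)$ from every word $\bi=(i_1,\dots,i_r)$ in the vertices of the relevant simply-laced Dynkin diagram. Each \emph{$i$-box} $[a,b]$, that is, each pair of positions $a\le b$ with the same colour $i_a=i_b$, defines an \emph{affine determinantial module} $M[a,b]$ in $\sC(\bi)$. These modules generalize the Kirillov--Reshetikhin modules. If one enlarges an interval one step at a time until it fills the word, one obtains a \emph{chain} of $r$ boxes, and the corresponding modules form a cluster.

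The problem of finding the exchange matrix of this cluster was posed in \cite{KKOP2}. For the words considered there, Contu \cite{Con} solved it by additive categorification, obtaining the formula
\begin{equation}\label{eq_contu}
B(\mathfrak{C})=P(\mathfrak{C})^{-1}B^{[a,b]}(\underline{w}_0)P(\mathfrak{C})^{-t},
\end{equation}
where $P(\mathfrak{C})$ is the matrix of $g$-vectors of the chain $\mathfrak{C}$. Kashiwara--Kim \cite{KK} then described the entries individually. Contu--Qin--Wei \cite{CQW} identified the matrix with that of a signed word, Huh--Jung--Kim--Park \cite{HJKP} related it to Demazure weaves, and Liu--Lu--Mi \cite{LLM} derived product formulas from Poisson CGL extensions. Together, these works treat arbitrary words and arbitrary symmetrizable Cartan matrices.

All of them concern chains. By \cite{KK}, chains give exactly the maximal families for a certain combinatorial commutation relation between boxes. However, that relation is strictly stronger than strong commutation of the modules, which means that their tensor product is simple. There are clusters of affine determinantial modules which are not chains (Example~\ref{ex_B2}). There are also strongly commuting families which lie in no cluster of affine determinantial modules (Example~\ref{ex_A2}).

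The aim of this paper is to remove the chain hypothesis altogether. Our main result, Theorem~\ref{teo_main}, places \emph{every} strongly commuting family of affine determinantial modules in an explicit seed with an explicit exchange matrix.

In more detail, we first classify the families with $r$ members. We show that $r$ distinct affine determinantial modules strongly commute if and only if no two of the boxes $[a,b]$, $[a',b']$ with equal or adjacent colours satisfy
\[
a\le (a')^-<b^+\le b',
\]
where $s^-$ and $s^+$ are the previous and the next position with the colour of $s$. Such a family is always a cluster. Its boxes are the subtrees of a family of binary search trees, one for each colour. If $\hat s$ denotes the parent of the position $s$, its exchange matrix is
\begin{equation}\label{eq_four}
b_{ts}=\tfrac12\,C_{i_ti_s}\bigl(\sgn(t-s)-\sgn(t-\hat s)-\sgn(\hat t-s)+\sgn(\hat t-\hat s)\bigr).
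\end{equation}
Here $C$ is the Cartan matrix, and the last two terms are omitted when $t$ is a root.

Next, we treat families of any size. For each total order $\prec$ on the positions, there is a unique seed whose matrix of PBW parameters is unitriangular for $\prec$. The chains correspond to $2^{r-1}$ of these $r!$ orders. We compute the inverse $\Gamma(\prec)$ of the parameter matrix by a max-plus recursion on the word. The exchange matrix is then
\[
B(\prec)=\Gamma(\prec)\,\Omega\,\Gamma(\prec)^t,\qquad \Omega_{st}=\tfrac12\,C_{i_si_t}\sgn(s-t).
\]
Every strongly commuting family of affine determinantial modules lies in one of these seeds, for an order which is read off from the right ends of its boxes. The combinatorial forms of these results hold for all symmetrizable Cartan matrices. We do not describe all the seeds of the cluster algebra, which are in general infinite in number.

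The proofs use several ideas from earlier work. An exchange matrix can be recovered from $g$-vectors by Palu's rule \cite{Palu} or by tropical duality \cite{NZ}, as in \cite{Con}. Our task is therefore to find the $g$-vectors of the seeds. We test compatibility with Cao's $F$-invariant \cite{Cao}. The tropical $T$-system was used by Bi \cite{Bi} to compute this invariant for a pair of boxes, and we evaluate it at more general points. The idea of attaching a cluster chart to an ordering of the letters comes from pinching, or opening, the crossings of a positive braid \cite{EHK,GSW,CGGS}. We expect our seeds to agree with those charts when both are defined, but we neither prove nor use this.

The paper is organized as follows:
\begin{itemize}
\item Section 2 introduces boxes, chains and the categories $\sC(\bi)$;
\item Section 3 collects the facts on cluster algebras that we need;
\item Section 4 classifies the seeds formed by boxes;
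\item Section 5 constructs and computes the seed of a total order;
\item Section 6 contains the main theorem, the case of infinite range, the case of Kirillov--Reshetikhin modules, and examples.
\end{itemize}

\section{Module categories of quantum affine algebras}

\subsection{Combinatorics of $i$-boxes}
Let $C=(C_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_iC_{ij}=d_jC_{ji}$. The elements of $I$ are called \emph{colours}. Two colours $i,j$ are \emph{adjacent} if $C_{ij}<0$.

A \emph{word} is a family $\bi=(i_s)_{s\in K}$ of colours indexed by a finite set $K\subset\Z$ of \emph{positions}. We put $r=|K|$. An \emph{interval} of $K$ is a set of consecutive elements of $K$. We write $s^-$ and $s^+$ for the previous and the next position of colour $i_s$. Unless stated otherwise, a condition involving $s^\pm$ includes its existence. Let $(e_s)$ be the standard basis of $\Z^K$ and $(\xi_s)$ the dual basis.

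\begin{de}
For positions $a\le b$ of the same colour $i$, the \emph{box} $[a,b]$ is the set of positions $s$ of colour $i$ with $a\le s\le b$. The \emph{parameter} of a box $X$ is $p(X)=\sum_{s\in X}e_s$. For any colour $j$, we write $(a,b)_j$ for the set of positions of colour $j$ strictly between $a$ and $b$. It is either a box or empty.
\end{de}

In \cite{KKOP2}, an $i$-box is the whole integer interval from $a$ to $b$, which carries the same information.

A total order $\prec$ on $K$ is a \emph{chain order} if all its initial segments are intervals. Its \emph{chain} is the family of boxes $\{u\preceq s\mid i_u=i_s\}$, for $s\in K$. These are the chains of $i$-boxes of range $K$ of \cite{KKOP2,Con}. The decreasing order gives the chain $\mathfrak{C}_-$, whose boxes are the sets $\{u\ge s\mid i_u=i_s\}$.

\subsection{The categories $\sC(\bi)$}\label{subsec_cat}
Fix a quantum affine algebra and a complete duality datum for it, as in \cite{KKOP3}. Let $C$ be the associated Cartan matrix, which is of simply-laced finite type, and take $d_i=1$. A word $\bi$ determines affine cuspidal modules $S_s$, $s\in K$. They generate a monoidal Serre subcategory $\sC(\bi)$ of the category of finite-dimensional modules. The categories $\sC_{\mathfrak g}^{[a,b],\mathcal{D}_{\mathcal Q},\underline{w}_0}$ of \cite{KKOP2,Con} with finite range are the case where $\bi$ is a segment of the sequence $\widehat{\underline{w}}_0$.

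Two simple modules \emph{strongly commute} if their tensor product is simple. A family strongly commutes if any two of its members do. We refer to \cite{KKOP1} for the notions of completely $\Lambda$-admissible monoidal seed and of $\Lambda$-monoidal categorification. The first notion is stable under mutation, and the second implies that cluster variables are classes of simple modules.

\begin{teo}[{\cite[\S5 and Thm.~9.4]{KKOP3}; see \cite{PBW,KKOP2} for segments of $\widehat{\underline{w}}_0$}]\label{teo_KKOP}\mbox{}
\begin{itemize}
\item[(a)] For $v\in\Z_{\ge0}^K$, the tensor product of the modules $S_s^{\otimes v_s}$, in decreasing order of $s$, has a simple head $L(v)$. All its other composition factors are of the form $L(v')$ with $v'$ lexicographically smaller than $v$. The map $v\mapsto L(v)$ is a bijection onto the isomorphism classes of simple objects of $\sC(\bi)$.
\item[(b)] For a box $X$, put $M(X)=L(p(X))$. The modules $M(X)$, $X\in\mathfrak{C}_-$, form a completely $\Lambda$-admissible monoidal seed, which makes $\sC(\bi)$ a $\Lambda$-monoidal categorification. The first position of each colour is frozen. The quiver has the arrows $s\to s^-$, and the arrows $s\to t$ for adjacent colours with $s^-<t^-<s<t$, where a missing $s^-$ counts as $-\infty$.
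\end{itemize}
\end{teo}

The modules $M(X)$ are the \emph{affine determinantial modules}. Our convention is that $b_{st}>0$ for an arrow $s\to t$.

\section{Reminder on $g$-vectors and $F$-polynomials}

Consider a cluster algebra of geometric type with initial variables $(x^0_s)_{s\in K}$ and initial exchange matrix $(b^0_{ts})_{t\in K,\,s\in\Kex}$. Fix positive integers $d_s$, called \emph{weights}, such that $d_tb^0_{ts}=-d_sb^0_{st}$ for $s,t\in\Kex$. Seeds are considered up to relabelling, and the weights are carried along with the labels. We count the frozen variables among the cluster variables. Two variables are \emph{compatible} if they lie in a common cluster. We put $[n]_+=\max(n,0)$.

By \cite{FZ4}, each cluster monomial $u$ has the form
\[
u=(x^0)^{g(u)}F_u(\hat y),\qquad \hat y_s=\prod_{t\in K}(x_t^0)^{b^0_{ts}}\quad(s\in\Kex),
\]
where $g(u)\in\Z^K$ is its extended $g$-vector and $F_u$ is its $F$-polynomial. In the next statement, $((x_l),(b_{lk}))$ is an arbitrary seed and $c_k=(c_{sk})_{s\in\Kex}$ are its $c$-vectors.

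\begin{teo}\label{teo_facts}\mbox{}
\begin{itemize}
\item[(C1)] $F$-polynomials have non-negative coefficients and constant term $1$. Each $c_k$ is non-zero, and its non-zero entries have a common sign $\eps_k$. The variable $x_k'$ obtained by mutation at $k$ satisfies
\begin{align*}
g(x_k')&=-g(x_k)+\sum_l[-\eps_kb_{lk}]_+\,g(x_l),\\
F_{x_k}F_{x_k'}&=\prod_lF_{x_l}^{[-\eps_kb_{lk}]_+}+y^{\eps_kc_k}\prod_lF_{x_l}^{[\eps_kb_{lk}]_+}.
\end{align*}
\item[(C2)] The vectors $g(x_l)$ form a basis of $\Z^K$, and $\sum_{s\in\Kex}d_sc_{sk}\,g_s(x_l)=d_k\delta_{kl}$. For fixed $s\in\Kex$, the integers $g_s(x_l)$ are all $\ge0$ or all $\le0$.
\item[(C3)] Two cluster monomials with the same $g$-vector are products of the same variables with the same exponents. A seed is determined by its cluster.
\item[(C4)] The seeds containing a given variable are connected by mutations which keep this variable. Pairwise compatible variables lie in a common cluster.
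\item[(C5)] For variables $u,u'$, let $\langle u,u'\rangle$ be the maximum of $\sum_{s\in\Kex}n_sd_s\,g_s(u')$ over the monomials $y^n$ of $F_u$. Then $u$ and $u'$ are compatible if and only if $\langle u,u'\rangle=\langle u',u\rangle=0$.
\item[(C6)] In the categories of Theorem~\ref{teo_KKOP}, two simple modules whose classes are cluster variables strongly commute if and only if these variables are compatible.
\end{itemize}
\end{teo}

For (C1)--(C3), see \cite{FZ4,NZ,GHKK,CL}. Property (C4) is proved in \cite{CL}. Property (C5) is \cite[Thms.~1.2 and 4.19]{Cao}. For (C6), combine it with the equality between the $F$-invariant and twice the $\mathfrak d$-invariant \cite[Cor.~5.17]{Cao}, and with the fact that real simple modules strongly commute exactly when $\mathfrak d=0$ \cite[Cor.~3.17]{KKOP1}.

\section{Seeds formed by boxes}

In this section and the next, $C$ is any symmetrizable generalized Cartan matrix and $\bi$ is any word.

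\subsection{Parameters of cluster variables}
Define a skew-symmetric form on the dual of $\R^K$ by
\[
\omega(\xi_s,\xi_t)=\frac{C_{i_si_t}}{2d_{i_t}}\,\sgn(s-t).
\]
Let $p_s^0$ be the parameter of the box $\{u\ge s\mid i_u=i_s\}$, and let $\Kex$ be the set of positions $s$ for which $s^-$ exists. The basis dual to $(p^0_s)$ is given by $\gamma_s^0=\xi_s-\xi_{s^-}$ for $s\in\Kex$ and by $\gamma^0_s=\xi_s$ otherwise. Let $\cA(\bi)$ be the cluster algebra with weights $d_s=d_{i_s}$ and initial matrix
\[
b^0_{ts}=d_s\,\omega(\gamma^0_t,\gamma^0_s).
\]
This is the integer matrix (\ref{eq_four}) with $\hat s=s^-$. In simply-laced type, it is the matrix of the quiver of Theorem~\ref{teo_KKOP}.

The \emph{parameter} of a cluster monomial $u$ is $p(u)=\sum_sg_s(u)p_s^0$, so that $g_s(u)=\gamma^0_s(p(u))$. For a seed $\Sigma$, the vectors $p_l=p(x_l)$ form a basis of $\Z^K$. We denote the dual basis by $(\gamma_l)$, and we call $\sum_l\R_{\ge0}\,p_l$ the \emph{cone} of $\Sigma$. By (C2), each exchangeable index $k$ satisfies
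\begin{equation}\label{eq_dual}
d_k\gamma_k=\sum_{s\in\Kex}d_sc_{sk}\,\gamma^0_s .
\end{equation}
Call a non-zero form \emph{green} if it is a non-negative combination of forms $\xi_s-\xi_t$ with $s>t$ and $i_s=i_t$, or equivalently of the $\gamma_s^0$ with $s\in\Kex$. By (\ref{eq_dual}), $\eps_k$ is the unique sign such that $\eps_k\gamma_k$ is green.

The following lemma is the form of tropical duality \cite{NZ} that we shall use.

\begin{lem}\label{lem_omega}
The mutation at $k$ acts on the two bases by
\begin{equation}\label{eq_mut}
\begin{gathered}
p_k'=-p_k+\sum_l[-\eps_kb_{lk}]_+\,p_l,\\
\gamma'_k=-\gamma_k,\qquad \gamma_l'=\gamma_l+[-\eps_kb_{lk}]_+\,\gamma_k\quad(l\ne k).
\end{gathered}
\end{equation}
In every seed, we have $b_{lk}=d_k\,\omega(\gamma_l,\gamma_k)$.
\end{lem}

\begin{proof}
The first formula is (C1), and the other two follow by duality. The last assertion holds in the initial seed. If it holds in some seed, then for $l,n\ne k$ with $n$ exchangeable, the equality $d_nb_{nk}=-d_kb_{kn}$ gives
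\[
d_n\,\omega(\gamma_l',\gamma_n')=b_{ln}+[-\eps_kb_{lk}]_+b_{kn}+b_{lk}[\eps_kb_{kn}]_+ ,
\]
while the entries in row and column $k$ change sign. This is the rule of matrix mutation.
\end{proof}

For a variable $u$ and $z\in\R^K$, let $H_u(z)$ be the maximum of $\sum_sn_sd_s\gamma_s^0(z)$ over the monomials $y^n$ of $F_u$. The function $H_u$ is non-negative, convex and positively homogeneous, hence subadditive. We have $\langle u,u'\rangle=H_u(p(u'))$. So, by (C5),
\begin{equation}\label{eq_vanish}
H_u\text{ vanishes on the cone of every seed containing }u.
\end{equation}
Moreover, (C1) and (\ref{eq_dual}) give
\begin{equation}\label{eq_trop}
H_{x_k}+H_{x'_k}=\max\Bigl(\sum_l[-\eps_kb_{lk}]_+H_{x_l},\ \ \eps_kd_k\gamma_k+\sum_l[\eps_kb_{lk}]_+H_{x_l}\Bigr).
\end{equation}

\subsection{Admissible forests}
A \emph{binary search tree} on a finite set of integers is obtained by choosing an element as root and then, recursively, binary search trees on the sets of smaller and of larger elements. The roots of these two trees, when they exist, are the children of the root.

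A \emph{forest} $T$ on $\bi$ consists of a binary search tree on the positions of each colour. If $s$ is not a root, we write $\hat s$ for its parent and call $s\to\hat s$ an \emph{arc}. The descendants of $s$, including $s$ itself, form a box $T_s$. If $T_s=[a,b]$, then $a^-$ and $b^+$ are ancestors of $s$ whenever they exist, and $\hat s$ is one of them.

\begin{de}\mbox{}
\begin{itemize}
\item[(i)] Two boxes \emph{cross} if their colours are equal or adjacent and they can be written as $[a,b]$ and $[a',b']$ with $a\le(a')^-<b^+\le b'$.
\item[(ii)] Let $s,t$ be non-root positions of a forest with adjacent colours. We say that $t$ \emph{blocks} $s$ if $\hat t$ lies between $s$ and $\hat s$ but $t$ does not.
\item[(iii)] Two arcs of adjacent colours \emph{collide} if they can be written as $s\to\hat s$ and $t\to\hat t$ with $s<\hat t<\hat s<t$. A forest is \emph{admissible} if no two of its arcs collide.
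\end{itemize}
\end{de}

In a collision, each of $s$ and $t$ blocks the other.

\begin{lem}\label{lem_noncross}
A set of pairwise non-crossing boxes has at most $r$ elements. The non-crossing sets with $r$ elements are exactly the sets $\{T_s\mid s\in K\}$ for the admissible forests $T$, and each of them determines its forest.
\end{lem}

\begin{proof}
Two boxes of the same colour do not cross if and only if they are nested or \emph{separated}, meaning that a position of their colour lies strictly between them. Let $\cF$ be a non-crossing set. Call a position of $X\in\cF$ \emph{private} if it lies in no smaller member of $\cF$. The maximal members properly contained in $X$ are pairwise separated, so $X$ has a private position. A position is private for at most one member. Hence $|\cF|\le r$.

Suppose that $|\cF|=r$. Then each member has exactly one private position, and each position is private for some member. The maximal members of a given colour are pairwise separated and cover all the positions of that colour, so there is only one of them. Likewise, if $s$ is the private position of $X$, the parts of $X$ to the left and to the right of $s$ are empty or belong to $\cF$. Thus $\cF$ is the set of boxes of a unique forest.

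In any forest $T$, boxes of the same colour are nested or separated. It remains to see that two boxes of adjacent colours cross if and only if $T$ has a collision. If $s<\hat t<\hat s<t$, write $T_s=[a,b]$ and $T_t=[a',b']$. Then $b^+=\hat s$ and $(a')^-=\hat t$, so these boxes cross.

Conversely, let $[a,b]$ and $[a',b']$ be boxes of $T$ of adjacent colours with $a<(a')^-<b^+<b'$. The path from $a$ to its ancestor $b^+$ stays weakly to the left of $b^+$. It therefore contains an arc with $s<(a')^-<\hat s\le b^+$. Similarly, the path from $b'$ to its ancestor $(a')^-$ contains an arc with $(a')^-\le\hat t<\hat s<t$. These two arcs collide.
\end{proof}

Let $s$ be a non-root position of a forest $T$, and put $q=\hat s$. Let $m$ be the child of $s$ lying between $s$ and $q$. The positions of colour $i_s$ strictly between $s$ and $q$ are those of $T_m$. Here and below, terms involving a missing $m$ or $\hat q$ are omitted. The \emph{rotation} at $s$ is the forest $T'$ obtained by replacing the arcs
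\[
s\to q,\quad q\to\hat q,\quad m\to s\qquad\text{with}\qquad q\to s,\quad s\to\hat q,\quad m\to q .
\]
We have $T'_s=T_q$ and $p(T'_q)=p(T_q)-p(T_s)+p(T_m)$, and the other boxes are unchanged. The rotation of $T'$ at $q$ is $T$.

\begin{lem}\label{lem_rot}
If $T$ is admissible and no position blocks $s$, then $T'$ is admissible and no position blocks $q$ in $T'$.
\end{lem}

\begin{proof}
The second claim holds because the arcs of the other colours are unchanged. In particular, $q\to s$ is in no collision. By symmetry, assume that $s<q$. Let $t\to\hat t$ be an arc whose colour is adjacent to $i_s$.

If it collides with $m\to q$, then $s<m<\hat t<q<t$, so $t$ blocks $s$ in $T$. Suppose that it collides with $s\to\hat q$. If $\hat q<s$, then $t<\hat q<\hat t<s<q$, so it collides with $q\to\hat q$ in $T$. Otherwise $\hat q>q$ and $s<\hat t<\hat q<t$. Then either $\hat t<q$ and $t$ blocks $s$, or $\hat t>q$ and the arc collides with $q\to\hat q$. Each case contradicts the hypotheses.
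\end{proof}

We say that a forest $T$ is \emph{realized} if some seed of $\cA(\bi)$ can be labelled so that $p_s=p(T_s)$ and $d_s=d_{i_s}$ for all $s$, the roots being the frozen indices.

\begin{prop}\label{prop_realized}
Every admissible forest $T$ is realized, and its exchange matrix is given by \textup{(\ref{eq_four})}. With $q$ and $m$ as above, the mutation at $s$ produces the variable with parameter
\begin{equation}\label{eq_new}
p(T_q)-p(T_s)+p(T_m)+\sum_{t\text{ blocks }s}|C_{i_ti_s}|\,p(T_t).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $T$ is realized. The dual basis is $\gamma_t=\xi_t-\xi_{\hat t}$, with $\gamma_t=\xi_t$ for a root. So Lemma~\ref{lem_omega} gives (\ref{eq_four}), and $\eps_s=\sgn(s-\hat s)$. Let $w(u)$ be $1$ if $u$ lies strictly between $s$ and $q$, be $\frac12$ if $u\in\{s,q\}$, and be $0$ otherwise. Put $w(\hat t)=0$ if $t$ is a root. Then (\ref{eq_four}) reads
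\begin{equation}\label{eq_w}
-\eps_sb_{ts}=C_{i_ti_s}\bigl(w(t)-w(\hat t)\bigr).
\end{equation}
For $i_t=i_s$, this number is positive exactly when $t\in\{q,m\}$, and it is then $1$. For $i_t\ne i_s$, it is positive exactly when $t$ blocks $s$, and it is then $|C_{i_ti_s}|$. Now (\ref{eq_mut}) gives (\ref{eq_new}). In particular, if no position blocks $s$, the mutation at $s$ realizes the rotation at $s$, after exchanging the labels $s$ and $q$.

We prove that an admissible forest $T$ is realized by induction on the number of pairs $(u,t)$ with $u\in T_t$ and $u<t$. If there are none, then $T$ is realized by the initial seed. Otherwise, let $s$ be the smallest position with $s<\hat s$. Suppose that $t$ blocks $s$. If $t<s$, then $t<\hat t$, against the choice of $s$. If $t>\hat s$, we have a collision. So no position blocks $s$.

By Lemma~\ref{lem_rot}, the rotation $T'$ at $s$ is admissible. It has $|T_s|-|T_m|\ge1$ fewer pairs, so it is realized. No position blocks $q$ in $T'$. Hence the rotation of $T'$ at $q$, which is $T$, is realized.
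\end{proof}

A chain order $\prec$ defines a forest in which $\hat s$ is the next position of colour $i_s$ for $\prec$. Its boxes are those of the chain. This forest is admissible. Indeed, suppose that $s<\hat t<\hat s<t$. The initial segment ending with $\hat s$ is an interval containing $s$, so $\hat t\prec\hat s$. By symmetry $\hat s\prec\hat t$, which is absurd.

We thus recover the known fact that chains give seeds \cite{KKOP2,SW,Qin2}. Two nested intervals are always initial segments of a common chain order. Consequently, each box $X$ is associated with a unique variable $x_X$ of parameter $p(X)$, and
\begin{equation}\label{eq_inside}
x_{[m,m]}\text{ is compatible with }x_{[a,b]}\text{ whenever }a\le m\le b.
\end{equation}
We call two boxes compatible when their variables are, and we write $H_X=H_{x_X}$.

\begin{lem}\label{lem_mirror}
A word and its reverse have seeds with the same bases $(p_l)$ and the same weights, and with opposite signs $\eps_k$.
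\end{lem}

\begin{proof}
Reversal changes $\omega$ into $-\omega$ and green forms into their opposites. It therefore preserves the products $\eps_kb_{lk}$ and the rule (\ref{eq_mut}). The initial basis of the reversed word is that of the chain of the increasing order, which is a seed of $\cA(\bi)$.
\end{proof}

\subsection{The tropical $T$-system}
Let $z=(z_s)_{s\in K}$ be a family of elements of a totally ordered abelian group. We define an element $h^z(X)$ of this group for each box $X$. Put $h^z(\emptyset)=0$, and $h^z[a,b]=0$ if $b$ is the last position of its colour. For $a<b$ of colour $i$, require that
\begin{equation}\label{eq_h}
h^z[a,b^-]+h^z[a^+,b]=\max\Bigl(h^z[a,b]+h^z(a,b)_i,\ \ z_b-z_a+\sum_{j\ne i}|C_{ij}|\,h^z(a,b)_j\Bigr).
\end{equation}
This expresses $h^z[a,b^-]$ through $h^z[a,b]$ and boxes with a larger left end, so it determines $h^z$. We write $\bar h^z$ for the same function computed on the reversed word. Thus $\bar h^z[a,b]=0$ if $a$ is the first position of its colour, and $z_b-z_a$ is replaced with $z_a-z_b$ in (\ref{eq_h}).

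Part (a) of the next lemma is essentially \cite[Lem.~3.2 and Thm.~3.4]{Bi}. We include the proof in our conventions.

\begin{lem}\label{lem_h}
Let $z\in\R^K$, and let $[a,b]$ be a box of colour $i$.
\begin{itemize}
\item[(a)] We have $H_{[a,b]}(z)=d_i\,h^z[a,b]$. In particular, $h^z[a,b]\ge0$.
\item[(b)] If $z_u\ge z_{u^+}$ for all $u\ge a$ such that $u^+$ exists, then $h^z[a,b]=0$.
\item[(c)] If $a<b$, then $h^z[a,b]\ge h^z[a^+,b]$.
\item[(d)] If $z=-e_a$, then $h^z[a,b]\le1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Both sides vanish for the initial variables. Let $a<b$, and let $J$ be the set of all positions strictly between $a$ and $b$. Choose a chain order in which $J$, $J\cup\{b\}$ and $J\cup\{a,b\}$ are initial segments. In its forest, $\hat b=a$ and $T_b=[a^+,b]$. Hence $\gamma_b=\xi_b-\xi_a$ and $\eps_b=1$.

By (\ref{eq_w}), the column of index $b$ has the entry $-1$ at the boxes $[a,b]$ and $(a,b)_i$, the entry $|C_{ji}|$ at $(a,b)_j$ for $j\neq i$, and zeros elsewhere. The mutation at $b$ produces $[a,b^-]$. Since $d_j|C_{ji}|=d_i|C_{ij}|$, equation (\ref{eq_trop}) says that the functions $H_X$, each divided by the weight of its colour, satisfy (\ref{eq_h}).

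(b) By induction using (\ref{eq_h}), $h^z$ vanishes on all boxes with left end at least $a$.

(c) Put $\delta(b)=h^z[a,b]-h^z[a^+,b]$. The first term of the maximum in (\ref{eq_h}) gives $\delta(b)\ge\delta(b^+)$, and $\delta$ vanishes at the last position of colour $i$.

(d) By (b), $h^z$ vanishes on the boxes with left end greater than $a$. So (\ref{eq_h}) becomes $h^z[a,b^-]=\max(h^z[a,b],1)$.
\end{proof}

\begin{lem}\label{lem_cross}
Crossing boxes are not compatible.
\end{lem}

\begin{proof}
Let $[a,b]$ and $Y=[a',b']$ have colours $i$ and $j$, equal or adjacent, with $a\le(a')^-<b^+\le b'$. Put $z=p(Y)$. By (C5), it suffices to show that $h^z[a,b]\ge1$.

Let $u$ be the last position of colour $i$ with $u\le(a')^-$. Then $a\le u\le b$, and $h^z[u^+,b^+]=0$ by Lemma~\ref{lem_h}(b). Lemma~\ref{lem_h}(c) and equation (\ref{eq_h}) for $[u,b^+]$ give
\[
h^z[a,b]\ \ge\ h^z[u,b]\ \ge\ z_{b^+}-z_u+\sum_{k\ne i}|C_{ik}|\,h^z(u,b^+)_k .
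\]
If $i=j$, then $z_{b^+}-z_u=1$, and we are done. If $i\ne j$, then $z_{b^+}=z_u=0$. In this case the box $(u,b^+)_j$ contains $(a')^-$ and ends before $b'$. The case of equal colours applies to it and gives $h^z(u,b^+)_j\ge1$.
\end{proof}

\begin{teo}\label{teo_forest}
For a set $\cF$ of $r$ boxes, the following are equivalent:
\begin{itemize}
\item[(i)] the variables $x_X$, $X\in\cF$, form a cluster of $\cA(\bi)$;
\item[(ii)] the boxes of $\cF$ are pairwise compatible;
\item[(iii)] no two boxes of $\cF$ cross;
\item[(iv)] $\cF$ is the set of boxes of an admissible forest.
\end{itemize}
The exchange matrix is then given by \textup{(\ref{eq_four})}. The mutation at $s$ leads to another such cluster if and only if no position blocks $s$, and any two such clusters are connected by mutations of this kind.
\end{teo}

\begin{proof}
Clearly (i) implies (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) are Lemma~\ref{lem_cross}, Lemma~\ref{lem_noncross} and Proposition~\ref{prop_realized}. If some position blocks $s$, the vector (\ref{eq_new}) involves at least two colours, so it is not the parameter of a box. The remaining assertions were obtained in the proof of Proposition~\ref{prop_realized}.
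\end{proof}

\section{Seeds associated to total orders}

\subsection{Deleting a letter}
Let $m\in K$, and let $\bi'$ be the restriction of $\bi$ to $K'=K\setminus\{m\}$. Let $\pi:\Z^K\to\Z^{K'}$ be the projection. In a seed containing $x_{[m,m]}$, we give this variable the label $m$, so that $p_m=e_m$.

\begin{prop}\label{prop_delete}
There is a bijection $\Sigma\mapsto\Sigma'$ from the seeds of $\cA(\bi)$ containing $x_{[m,m]}$ to the seeds of $\cA(\bi')$ such that the parameters of $\Sigma'$ are the vectors $\pi(p_l)$, $l\ne m$. For $l\neq m$, it preserves the weight and the exchangeability of $l$, and $\gamma_l$ is the pull-back of the corresponding form of $\Sigma'$.

Moreover, a variable $u\ne x_{[m,m]}$ compatible with $x_{[m,m]}$ is determined by $\pi(p(u))$.
\end{prop}

\begin{proof}
Say that $\Sigma$ and $\Sigma'$ \emph{match} if their parameters, weights and exchangeable indices are related as stated. Choose a chain order on $K$ beginning with $m$. It restricts to a chain order on $K'$, and the seeds of the two chains match.

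Suppose that $\Sigma$ and $\Sigma'$ match. For $l\ne m$, the form $\gamma_l$ vanishes on $e_m$, so it is the pull-back of the corresponding form of $\Sigma'$. Pull-back along $\pi$ preserves $\omega$ and sends green forms to green forms. Hence the two seeds have the same entries $b_{lk}$ and the same signs $\eps_k$ for $k,l\ne m$. Since $\pi(p_m)=0$, formula (\ref{eq_mut}) shows that their mutations at any exchangeable $k\ne m$ match again. By (C4), we obtain a well-defined surjection $\Sigma\mapsto\Sigma'$.

Let $u,u'$ be variables compatible with $x_{[m,m]}$ and distinct from it, such that $p(u')=p(u)+ne_m$ with $n\ge0$. The cluster monomials $u'$ and $u\,x_{[m,m]}^n$ have the same $g$-vector, so $u=u'$ by (C3). This proves the last assertion, and hence the injectivity of $\Sigma\mapsto\Sigma'$.
\end{proof}

\begin{cor}\label{cor_triangular}
For each total order $\prec$ on $K$, there is a unique seed $\Sigma(\prec)$ which can be labelled so that
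\[
p_s\in e_s+\sum_{t\prec s}\Z e_t\qquad(s\in K).
\]
In this seed, the index $s$ has weight $d_{i_s}$. It is frozen if and only if $s$ is the last position of its colour for $\prec$.
\end{cor}

\begin{proof}
Let $m$ be the first position for $\prec$. A seed $\Sigma$ has the required form if and only if it contains $x_{[m,m]}$ and $\Sigma'$ has the required form for the restricted order. The variable $x_{[m,m]}$ has weight $d_{i_m}$, and it is frozen exactly when $m$ is the only position of its colour. We conclude by induction on $r$.
\end{proof}

If $T$ is an admissible forest and $s\prec\hat s$ for all its arcs, then $\Sigma(\prec)$ is the seed of $T$, by uniqueness. In particular, a chain order gives back the seed of its chain.

\subsection{An explicit formula}
Proposition~\ref{prop_delete} determines all the forms of a seed containing $x_{[m,m]}$ except $\gamma_m$. We now compute this remaining form.

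\begin{prop}\label{prop_key}
Let $\Sigma$ be a seed containing $x_{[m,m]}$. Let $z$ be a point of its cone with non-negative coordinates, and put $z^\circ=z-z_me_m$. Then
\[
\gamma_m(z)=z_m-\max\bigl(h^{z^\circ}[m,m],\ \bar h^{z^\circ}[m,m]\bigr).
\]
\end{prop}

\begin{proof}
Suppose first that $m$ is the only position of its colour. Then $m$ is frozen and the maximum is zero, so we must show that $\gamma_m=\xi_m$. This holds in the initial seed. We have $\omega(\xi_m,\gamma_s^0)\ge0$ for all $s\in\Kex$, because $C_{i_mi_s}\le0$. Therefore, in a seed with $\gamma_m=\xi_m$, all the products $\eps_kb_{mk}$ are non-negative. By (\ref{eq_mut}), no mutation changes $\gamma_m$.

Suppose now that $m$ is exchangeable. Put $f=z_m-\gamma_m(z)$. The point
\[
z^1=z-\gamma_m(z)e_m=z^\circ+fe_m
\]
lies in the cone of $\Sigma$. We first check that $f\ge0$. If $m^+$ exists, then $\gamma^0_{m^+}(e_m)=-1$. By (C2), the form $\gamma^0_{m^+}$ is then non-positive on the cone, and evaluating it at $z^1$ gives $f\ge z_{m^+}\ge0$. Otherwise $m^-$ exists and $\gamma^0_m(e_m)=1$, and the same argument gives $f\ge z_{m^-}\ge0$.

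Let $\varphi(v)=h^v[m,m]=H_{[m,m]}(v)/d_m$. By subadditivity, (\ref{eq_vanish}) and Lemma~\ref{lem_h}(d),
\[
\varphi(z^\circ)\le\varphi(z^1)+f\,\varphi(-e_m)\le f .
\]
By Lemma~\ref{lem_mirror}, we also have $\bar h^{z^\circ}[m,m]\le f$.

It remains to show that one of these two inequalities is an equality. By Lemma~\ref{lem_mirror} again, we may assume that $\eps_m=-1$. Consider the cone of the mutated seed $\mu_m\Sigma$. On it, $\gamma_m\le0$, and the functions $H_{x_m'}$ and $H_{x_l}$, $l\ne m$, vanish by (\ref{eq_vanish}). So (\ref{eq_trop}) gives $\varphi=-\gamma_m$ on this cone. A convex function which agrees with a linear form on a non-empty open set is everywhere at least that form. Hence $\varphi(z^\circ)\ge-\gamma_m(z^\circ)=f$.
\end{proof}

\begin{con}\label{con_gamma}
Let $\prec$ be a total order on $K$. Order the group $\bigoplus_s\Z\xi_s$ by declaring a non-zero form positive if its first non-zero coefficient for $\prec$ is positive. For each $m\in K$, restrict the word to $\{s\mid s\succeq m\}$, the positions keeping their usual order. On this subword, compute $h^z$ and $\bar h^z$ for
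\[
z_m=0,\qquad z_s=\xi_s\quad(s\succ m).
\]
Let $\Gamma(\prec)$ be the $K\times K$ matrix whose row $m$ lists the coefficients of the form
\begin{equation}\label{eq_gamma}
\xi_m-\max\bigl(h^z[m,m],\ \bar h^z[m,m]\bigr).
\end{equation}
\end{con}

\begin{teo}\label{teo_order}
In the seed $\Sigma(\prec)$, the form $\gamma_m$ is given by \textup{(\ref{eq_gamma})}. Thus the parameters of $\Sigma(\prec)$ are the columns of $\Gamma(\prec)^{-1}$, and its exchange matrix is $b_{ts}=d_{i_s}\omega(\gamma_t,\gamma_s)$.
\end{teo}

\begin{proof}
By Proposition~\ref{prop_delete}, we may delete in turn the positions preceding $m$ for $\prec$. So assume that $m$ comes first. For a real number $N>1$, let $v(N)\in\R^K$ have the coordinate $N^{-n}$ at the $n$-th position for $\prec$. A form which is positive in the sense of Construction~\ref{con_gamma} takes a positive value at $v(N)$ for large $N$.

By triangularity, $\gamma_s\in\xi_s+\sum_{t\succ s}\Z\xi_t$. Hence $v(N)$ lies in the cone of $\Sigma(\prec)$ for large $N$. Also, for large $N$, evaluation at $v(N)$ respects each of the finitely many comparisons made in computing (\ref{eq_gamma}). By Proposition~\ref{prop_key}, the forms $\gamma_m$ and (\ref{eq_gamma}) agree at $v(N)$ for all large $N$, so they are equal. The last assertion follows from Lemma~\ref{lem_omega}.
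\end{proof}

\subsection{Completing a family of boxes}

\begin{lem}\label{lem_ear}
Let $X=[a,b]$ and $Y=[a',b']$ be compatible boxes with $b\le b'$. Then $[b,b]$ is compatible with $Y$.
\end{lem}

\begin{proof}
If $a'\le b$, this is (\ref{eq_inside}). Suppose that $b<a'$. Then $H_Y(e_b)=0$ by Lemma~\ref{lem_h}(b). By Lemma~\ref{lem_h}(c) and (C5), we have $0\le H_{[b,b]}(p(Y))\le H_X(p(Y))=0$. We conclude by (C5).
\end{proof}

\begin{con}\label{con_order}
Let $\cF$ be a set of boxes. Take the smallest right end of a member of $\cF$. Delete this position from the word and from all the members, and discard any member which becomes empty. Repeat until no member is left, and then delete the remaining positions in increasing order. Let $\prec_\cF$ be the order in which the positions were deleted.
\end{con}

\begin{teo}\label{teo_complete}
The boxes of a set $\cF$ are pairwise compatible if and only if all their variables belong to $\Sigma(\prec_\cF)$.
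\end{teo}

\begin{proof}
The condition is clearly sufficient. We prove its necessity by induction on $r$, and we may assume that $\cF\ne\emptyset$. Let $m$ be the smallest right end of a member of $\cF$. By Lemma~\ref{lem_ear}, the box $[m,m]$ is compatible with every member. By (C4), some seed contains $x_{[m,m]}$ and all the $x_X$, $X\in\cF$.

By Proposition~\ref{prop_delete}, the non-empty sets $X\setminus\{m\}$ therefore form a set $\cF'$ of pairwise compatible boxes of $\bi'$. By induction, their variables belong to $\Sigma(\prec_{\cF'})=\Sigma(\prec_\cF)'$. So for each $X\ne[m,m]$ in $\cF$, the seed $\Sigma(\prec_\cF)$ contains a variable $u$ with $\pi(p(u))=\pi(p(X))$. The last assertion of Proposition~\ref{prop_delete} gives $u=x_X$.
\end{proof}

\section{Monoidal seeds of commuting families}

We return to the setting of Section~\ref{subsec_cat}, and identify the Grothendieck ring of $\sC(\bi)$ with $\cA(\bi)$.

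\subsection{The main theorem}

\begin{lem}\label{lem_param}
A cluster variable $u$ is the class of the module $L(p(u))$. In particular, $x_X=[M(X)]$ for every box $X$.
\end{lem}

\begin{proof}
By Theorem~\ref{teo_KKOP}(a), the Grothendieck ring is the polynomial ring in the classes $[S_s]$, and the lexicographically leading exponent of $[L(v)]$ is $v$. Extend the leading exponent $\nu$ to non-zero fractions by additivity. Then $\nu(x^0_s)=p^0_s$, and
\[
\xi_n(\nu(\hat y_s))=\sum_tb^0_{ts}\,\xi_n(p_t^0)=\omega(\xi_n,\xi_s-\xi_{s^-}).
\]
This number is $0$ for $n<s^-$ and $-1$ for $n=s^-$. So $\nu(\hat y_s)<0$, which gives $\nu(F_u(\hat y))=0$ and $\nu(u)=p(u)$. Since $u$ is the class of a simple module, the claim follows.
\end{proof}

\begin{teo}[Solution for all commuting families]\label{teo_main}
Let $\bi$ be a word of length $r$, and put $\Omega_{st}=\frac12C_{i_si_t}\sgn(s-t)$.
\begin{itemize}
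\item[(a)] Let $\prec$ be a total order on $K$, let $\Gamma(\prec)$ be the matrix of Construction~\ref{con_gamma}, and let $p_s$ be the columns of its inverse. The modules $L(p_s)$ form a completely $\Lambda$-admissible monoidal seed $\mathcal S(\prec)$ of $\sC(\bi)$, which is mutation equivalent to that of $\mathfrak C_-$. The last position of each colour for $\prec$ is frozen. The exchange matrix consists of the other columns of
\[
B(\prec)=\Gamma(\prec)\,\Omega\,\Gamma(\prec)^t .
\]
\item[(b)] For any set $\cF$ of boxes, the modules $M(X)$, $X\in\cF$, strongly commute if and only if they all belong to the seed $\mathcal S(\prec_\cF)$ given by Construction~\ref{con_order}.
\item[(c)] If $|\cF|=r$, these modules strongly commute if and only if no two boxes of $\cF$ cross. In this case they are all the modules of $\mathcal S(\prec_\cF)$, the set $\cF$ consists of the boxes of an admissible forest, and the exchange matrix is given by \textup{(\ref{eq_four})}.
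\end{itemize}
\end{teo}

\begin{proof}
By Theorem~\ref{teo_KKOP}(b) and Lemma~\ref{lem_param}, each seed of $\cA(\bi)$ with parameters $(p_s)$ comes from a completely $\Lambda$-admissible monoidal seed with modules $L(p_s)$. So (a) follows from Corollary~\ref{cor_triangular} and Theorem~\ref{teo_order}. By (C6), two modules $M(X)$ and $M(Y)$ strongly commute exactly when $X$ and $Y$ are compatible. Hence (b) and (c) follow from Theorems~\ref{teo_complete} and~\ref{teo_forest}.
\end{proof}

\begin{rem}
Let $\Gamma_0$ be the matrix with rows $\gamma_s^0$. The matrix of $g$-vectors of $\mathcal S(\prec)$ is $P=\Gamma_0\Gamma(\prec)^{-1}$, so that $B(\prec)=P^{-1}(\Gamma_0\Omega\Gamma_0^t)P^{-t}$. For a chain order, this is Contu's formula (\ref{eq_contu}), apart from the entries between two frozen indices, which are not part of the seed.
\end{rem}

The problem of \cite{KKOP2} includes chains of infinite range. Part (c) extends to this case.

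\begin{cor}\label{cor_infinite}
Consider a category $\sC_{\mathfrak g}^{K,\mathcal D_{\mathcal Q},\underline w_0}$, where $K\subseteq\Z$ is an infinite interval. Let $\cF$ be a set of boxes whose parameters span $\bigoplus_{s\in K}\Z e_s$. The modules $M(X)$, $X\in\cF$, strongly commute if and only if no two boxes of $\cF$ cross.

In this case, let $T_s$ be the smallest member of $\cF$ containing $s$. Then $s\mapsto T_s$ is a bijection from $K$ to $\cF$. If $T_{\hat s}$ denotes the smallest member properly containing $T_s$, the matrix \textup{(\ref{eq_four})} makes these modules a completely admissible monoidal seed.
\end{cor}

\begin{proof}
Two crossing boxes cross in some finite interval, so their modules do not strongly commute, by Lemma~\ref{lem_cross} and (C6). Conversely, suppose that no two boxes of $\cF$ cross, and let $J\subset K$ be a finite interval. The non-empty sets $X\cap J$, $X\in\cF$, are pairwise non-crossing boxes of the word on $J$, and their parameters span $\Z^J$. By Lemma~\ref{lem_noncross}, they are the boxes of an admissible forest $T^J$, and $T^J_s=T_s\cap J$. Taking $J$ large, we see that $s\mapsto T_s$ is a bijection and that the modules strongly commute.

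By (\ref{eq_w}), the entry $b_{ts}$ vanishes unless $t$ or $\hat t$ lies weakly between $s$ and $\hat s$. Each position has at most two children, so each column has finite support. For $J$ large, the positions weakly between $s$ and $\hat s$ have the same boxes, parents and children in $T^J$ as in $\cF$. The column of $s$ is then that of $T^J$. Hence any finite sequence of mutations, and the commutation of the resulting modules with any given $M(X)$ that remains in the seed, can be checked in the seed of $T^J$ for $J$ large. There, Theorem~\ref{teo_main} applies.
\end{proof}

\subsection{Kirillov--Reshetikhin modules}
Let $\mathfrak g$ be a simple complex Lie algebra, and let $\mathcal Q$ be a $Q$-datum for $\mathfrak g$ \cite{FO} with simply-laced Dynkin diagram $\Delta$. Let $\bi$ be a finite segment of $\widehat{\underline w}_0$, where $\underline w_0$ is $\mathcal Q$-adapted. The modules $M(X)$ are then the Kirillov--Reshetikhin modules of $\sC(\bi)$ \cite[Thm.~6.13]{KKOP2}.

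For a vertex $i$ of $\Delta$, let $\ell_i\in\{1,2,3\}$ be the entry of the minimal symmetrizer of $\mathfrak g$ at the image of $i$. Call $i$ \emph{short} if $\ell_i=1$, and \emph{long} otherwise. The short vertices form a connected subtree of $\Delta$. There is only one of them exactly when $\mathfrak g$ is of type $A_1$, $B_n$ with $n\geq2$, or $G_2$.

For adjacent $i,j$, consider the subword of $\widehat{\underline w}_0$ formed by these two letters. We claim that
\begin{equation}\label{eq_runs}
\text{each maximal run of letters $i$ in this subword has length }\max(1,\ell_j/\ell_i).
\end{equation}
Indeed, by \cite[Def.~6.9 and Prop.~6.11]{KKOP2}, the exponent of the spectral parameter increases by $2\ell_i$ from one letter $i$ to the next, and by $\min(\ell_i,\ell_j)$ at each change of letter in the subword. So a run of length $n$ satisfies $2\ell_j=2\min(\ell_i,\ell_j)+2(n-1)\ell_i$.

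Call a forest \emph{branched} if some position has two children. Equivalently, it has two disjoint boxes of the same colour, which never happens in a chain. A \emph{commutation move} exchanges two consecutive letters whose colours are distinct and non-adjacent. It carries boxes to boxes.

\begin{teo}\label{teo_KR}\mbox{}
\begin{itemize}
\item[(a)] There is a branched admissible forest on $\bi$ if and only if $\mathfrak g$ is of type $A_1$, $B_n$ or $G_2$ and the short vertex occurs at least three times in $\bi$.
\item[(b)] The boxes of an unbranched admissible forest form a chain for a word obtained from $\bi$ by commutation moves.
\end{itemize}
Thus, in all the other types, every cluster of Kirillov--Reshetikhin modules comes from a chain, up to commutation moves.
\end{teo}

\begin{proof}
(a) Let $m$, of colour $i$, have children $s<m<t$. Suppose that $i$ has a neighbour $j$ with $\ell_j\le\ell_i$. By (\ref{eq_runs}), there is a position $u$ of colour $j$ with $s<u<m<u^+<t$. One of $u$ and $u^+$ is an ancestor of the other, and by symmetry we may assume that $u$ is the ancestor. Then $u$ has a child $n\ge u^+$, and $s<u<m<n$ is a collision. So every neighbour $j$ of $i$ satisfies $\ell_j>\ell_i$, which means that $i$ is the only short vertex.

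Conversely, let $m^-<m<m^+$ be occurrences of the only short vertex. By (\ref{eq_runs}), no adjacent colour occurs both between $m^-$ and $m$ and between $m$ and $m^+$. Take a chain order which starts at $m^+$ and moves left until $m^-$. Its forest contains the arcs $m^+\to m\to m^-$. If $t$ blocked $m$, we would have $m^-<\hat t<m<t<m^+$, which is excluded. By Lemma~\ref{lem_rot}, the rotation at $m$ is admissible, and in it $m$ has the children $m^-$ and $m^+$.

(b) We argue by induction on $r$. We use only the following consequence of (\ref{eq_runs}): if $jj$ is a factor of the subword formed by two adjacent letters $i$ and $j$, then $j$ is short and $i$ is long.

Let $f_i$ and $l_i$ be the first and the last position of an occurring colour $i$. Since the forest is unbranched, the root of colour $i$ is $f_i$ or $l_i$. It suffices to find a root which commutation moves can bring to one end of the word. Indeed, deleting this root preserves all the hypotheses, and we can place it last in a chain order given by induction.

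Suppose that there is no such root. We construct an infinite walk in $\Delta$, marking each visited colour $i$ as \emph{left} only if its root is $f_i$, and as \emph{right} only if its root is $l_i$. From a colour $i$ marked left, move to a neighbour $j$ with $f_j<f_i$, which exists by our assumption. Mark $j$ left if its root is $f_j$, and right otherwise. From a colour marked right, proceed symmetrically.

Fix a short vertex $o$. Since $\Delta$ is a finite tree, the walk contains consecutive steps $i\to j\to i$, where $i$ lies on the path from $o$ to $j$. By symmetry, assume that the first visit to $i$ in these steps is marked left, so that $f_j<f_i$. The step back shows that $j$ is marked right. Hence $f_j<l_j$, the root of colour $j$ is $l_j$, and $l_j<l_i$.

If $l_j<f_i$, then the factor $jj$ occurs, so $j$ is short and $i$ is long. This contradicts the connectedness of the set of short vertices. Hence $f_j<f_i<l_j<l_i$. But then the boxes $[f_j,l_j^-]$ and $[f_i^+,l_i]$ of the forest cross, contrary to Lemma~\ref{lem_noncross}.
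\end{proof}

\begin{ex}
In type $A_1$, all forests are admissible. They are counted by the Catalan number $\frac1{r+1}\binom{2r}{r}$, and $2^{r-1}$ of them are chains. Here Theorem~\ref{teo_main}(c) reduces to the classical description of simple tensor products for $\mathfrak{sl}_2$ \cite{CP,HL1}.
\end{ex}

\begin{ex}\label{ex_B2}
Let $\mathfrak g$ be of type $B_2$, so that $\Delta=A_3$, and take the word $\bi=(2,1,2,3,2,1)$ used in \cite{Con}. There are seven admissible forests, of which six are chains. The seventh has the arcs $1\to3$, $5\to3$ and $2\to6$. Its modules, indexed by $1,\dots,6$, are
\[
S_1,\quad S_2,\quad M[1,5],\quad S_4,\quad S_5,\quad M[2,6],
\]
and the indices $3,4,6$ are frozen. By (\ref{eq_four}), its quiver has the arrows
\[
1\to2,\quad 1\to5,\quad 2\to3,\quad 5\to3,\quad 3\to1,\quad 4\to5,\quad 6\to2 .
\]
No position blocks $1$, and the exchange relation at $1$ is
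\[
[S_1]\,[M[3,5]]=[M[1,5]]+[S_2]\,[S_5].
\]
The position $2$ is blocked by $1$. By (\ref{eq_new}), the mutation at $2$ produces $L(e_1+e_6)$.
\end{ex}

\begin{ex}\label{ex_A2}
Let $\mathfrak g$ be of type $A_2$, let $\bi=(1,2,1,2,1)$, and let
\[
\cF=\{[1,1],\,[5,5],\,[1,5],\,[2,4]\}.
\]
Construction~\ref{con_order} gives $1\prec4\prec2\prec5\prec3$. For $m=1$, the recursion (\ref{eq_h}) yields in turn
\begin{align*}
h[3,3]&=\xi_5-\xi_3, & h[2,2]&=\xi_4-\xi_2+\xi_5-\xi_3,\\
h[1,3]&=\xi_5, & h[1,1]&=\xi_4-\xi_2+\xi_3,
\end{align*}
while $\bar h[1,1]=0$. Treating the other positions in the same way, we find
\[
\gamma_1=\xi_1+\xi_2-\xi_3-\xi_4,\quad \gamma_2=\xi_2,\quad\gamma_3=\xi_3,\quad\gamma_4=\xi_4-\xi_2,\quad\gamma_5=\xi_5-\xi_3 .
\]
So the modules of $\mathcal S(\prec)$, indexed by $1,\dots,5$, are
\[
S_1,\quad M[2,4],\quad M[1,5],\quad L(e_1+e_4),\quad S_5 .
\]
The indices $2,3$ are frozen, and the quiver has the arrows $4\to1$, $4\to2$, $4\to5$, $5\to3$ and $3\to4$. In particular, the modules of $\cF$ strongly commute. Since $[1,1]$ and $[5,5]$ are disjoint boxes of the same colour, Theorem~\ref{teo_KR}(a) shows that no cluster of Kirillov--Reshetikhin modules contains them.
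\end{ex}

\end{document}
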